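\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={6.3in,9in}]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ve}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Time reversal, coalescence and loss of genetic variance\\ in a sexual population tracking a moving optimum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a sexual population of $N$ individuals selected towards a moving optimum. Traits are inherited according to the finite-population infinitesimal model, in which the variance among the offspring of a couple is determined by the pedigree. Selection thus shapes the genealogies, and the genealogies set the variance on which selection acts. We solve this feedback over times of order $N$, for selection of fixed strength. Backward in time, the traits along a gene lineage form an explicit Markov chain. Given the pedigree, lineages merge as in Kingman's coalescent, at a rate $c(v)$ equal to the second moment of the reproductive value. The variance $v$ follows the equation $\dot v=u-v\,c(v)$, where $u$ is the mutational input. This holds for every strongly log-concave fitness function, and gives an exact form to Robertson's prediction for the effective size of a selected population. It also yields a tipping point that is absent when the variance is a parameter: if the optimum moves too fast, variance and mean fitness collapse after a number of generations proportional to $N$.
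\end{abstract}

\noindent Keywords: individual-based models, infinitesimal model, moving optimum, ancestral path, time reversal, pedigree, effective population size, coalescent.

\medskip\noindent\emph{MSC 2020 subject classification:} 92D10, 92D15, 60J90, 60K35, 60F99.

\section{Introduction}

Our aim is to describe the ancestry of genes sampled in a population that adapts to a changing environment, and to find out how this ancestry limits adaptation. For asexual populations near a stationary profile $F$, Calvez, Henry, M\'el\'eard and Tran \cite{CHMT} and Henry, M\'el\'eard and Tran \cite{HMT} identified the lineage of a typical individual. Read backward, it is a homogeneous Markov process, obtained by reversing a Feynman--Kac semigroup with respect to $F$ (see \cite{DB} for a recent extension). There the time horizon is fixed, so lineages never meet, and variability comes from a prescribed mutation kernel. In a sexual population, variability comes mainly from the differences between the two parental genomes, and these are governed by coalescence times. Ancestry and adaptation must then be studied together, over times comparable to the population size.

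We use the infinitesimal model for a finite haploid population, derived from Mendelian inheritance by Barton, Etheridge and V\'eber \cite{BEV}. Generations are discrete, and competition keeps the size equal to $N$. Each individual has a real trait $x$, measured from an optimum that advances by $\rho$ per generation, and a fitness $W(x)$. An offspring draws two parents with probabilities proportional to fitness. Its trait is Gaussian, centred at the mean parental trait minus $\rho$. The variance of this Gaussian, called the segregation variance, depends on the couple. It is increased by mutations, of variance $2u/N$ per generation, and decreased by common ancestry.

If the segregation variance is frozen at $v$ and $N=\infty$, the trait distribution evolves under the map
\begin{equation}\label{eq:T}
\T_v\mu(y)=\frac1{\langle\mu,W\rangle^2}\iint g_v\Big(y+\rho-\frac{x+x'}2\Big)W(x)W(x')\,\mu(dx)\mu(dx'),
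\end{equation}
where $g_v$ is the centred Gaussian density with variance $v$. Let $F_v$ be a fixed point of $\T_v$. In this population, the expected number of copies with trait in $dy$ left by a gene whose carrier has trait $x$ is
\begin{equation}\label{eq:M}
M_v(x,dy)=\frac{W(x)}{\langle F_v,W\rangle^2}\int g_v\Big(y+\rho-\frac{x+x'}2\Big)W(x')F_v(dx')\,dy .
\end{equation}
The reproductive value $\phi_v$ is the solution of $M_v\phi_v=\phi_v$ with $\langle F_v,\phi_v\rangle=1$.

The rigorous theory of \eqref{eq:T} treats $v$ as a parameter \cite{CPS,KMP}, and the derivation in \cite{BEV} concerns a fixed pedigree. Neutral pedigrees, and the coalescent conditioned on them, are well understood \cite{Chang,BE,ABFW,Newman}, and the genetic contribution of one selected mutant is studied in \cite{CLJ}. For heritable variation in fitness that is continually renewed, the reference is Robertson's prediction \cite{Rob61} that selection lowers the effective size from $N$ to about $N/(1+4C_W^2)$, where $C_W^2$ is the variance of relative fitness. It was refined in \cite{SC,WB}, related to squared long-term contributions in \cite{WT,WBij}, and used to approximate the decay of variance in \cite{WCH}. To our knowledge, no limit theorem has been proved for these approximations. Related formulas for the effective size appear in \cite{FGP}, as a heuristic for asexual populations, and in \cite{FSTT}, for diffusion models with finitely many classes.

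Here is an informal version of our result. The precise statements are Theorems \ref{thm:var}, \ref{thm:lin} and \ref{thm:tip}.

\begin{thm}\label{thm:intro}
Assume that $-\log W$ is $C^2$ and uniformly convex. Start from unrelated founders with segregation variance $v_0$ and traits drawn from $F_{v_0}$. Let $v(t)$ solve
\begin{equation}\label{eq:ODE}
\dot v=u-v\,c(v),\qquad v(0)=v_0,\qquad\text{where }\ c(v)=\int\phi_v(x)^2F_v(dx).
\end{equation}
As long as $v(t)>0$, the following holds near generation $tN$ when $N\to\infty$.
\begin{itemize}
\item[(i)] The segregation variance converges to $v(t)$ and the trait distribution to $F_{v(t)}$.
\item[(ii)] The traits along a gene lineage, read backward, form a Markov chain with kernel $P^R_{v(t)}$, where $P^R_v\varphi=M_v^*(F_v\varphi)/F_v$ and $M_v^*$ is the adjoint of $M_v$.
\item[(iii)] Given the pedigree, lineages merge as in Kingman's coalescent, with effective population size $N/c(v(t))$.
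\end{itemize}
If $\rho>0$ and $u<\min_v v\,c(v)$, which is the case whenever $u<2\rho^2$, then the variance and the mean fitness tend to zero in finite time, whatever $v_0$.
\end{thm}

Part (ii) is the sexual counterpart of the main formula of \cite{HMT}. Parts (i) and (iii) close the loop between ancestry and adaptation. For Gaussian fitness, $c$ is explicit and reduces to Robertson's formula under weak selection (Example \ref{ex:gauss}).

The collapse has a simple cause. When the variance falls, keeping pace with the optimum requires stronger selection. Fewer ancestors then contribute, and the variance falls faster. With a frozen variance, a stable profile exists at every speed (Proposition \ref{prop:LC}). The mechanism thus differs from the tipping points of \cite{OK}, which need an inflection of the fitness function. It also differs from the demographic decline of \cite{BL}, and from the loss of the optimal trait in finite asexual populations \cite{HFOC}.

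The main difficulty is that the pedigree acts on future traits. There is no branching property, and the choices of parents remain dependent after conditioning on the traits. Moreover, effects of order $1/N$ must be added up over order $N$ generations. We show by a bootstrap that the pedigree mixes in polylogarithmic time and that no ancestor has a large contribution. This makes the variance almost the same for nearly all couples, which in turn keeps the pedigree mixing. Diploidy, linkage and variable population size are not treated.

Section \ref{sec:model} presents the model, the hypotheses and the duality properties. Section \ref{sec:linear} studies genetic contributions, which evolve linearly along the pedigree. Section \ref{sec:return} returns to the population process and proves the theorems. The hypotheses are checked for log-concave fitness in Appendix \ref{app:LC}.

\medskip\noindent\textbf{Notations:} We write $[N]=\{1,\dots,N\}$ and $\langle\mu,f\rangle=\int f\,d\mu$, and we identify a density with its measure. The space $\mathbb L^\infty$ of bounded measurable functions carries the supremum norm, and $\|\mu\|$ is the dual norm. For probability measures, $d(\mu,\nu)$ is the uniform distance between their distribution functions, so that
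\begin{equation}\label{eq:BV}
|\langle\mu-\nu,f\rangle|\le\|f'\|_1\,d(\mu,\nu).
\end{equation}
The constants $C$, and those implied by $O(\cdot)$, do not depend on $N$. ``With high probability'' means with probability tending to $1$ as $N\to\infty$.

\section{Models and settings}\label{sec:model}

\subsection{Individual-based model and gene lineages}

Fix $\rho\ge0$, $u\ge0$ and $v_0>0$. Generation $n$ is described by traits $(X^n_i)_{i\in[N]}$ and a symmetric matrix $V^n$ with zero diagonal. The founders have independent traits with law $F_{v_0}$, and $V^0(i,j)=v_0$ for $i\ne j$. Let $\F_n$ be the $\sigma$-field generated by everything up to generation $n$.

Given $\F_{n-1}$, draw independent variables $a^n_i,b^n_i,\xi^n_i$ for $i\in[N]$. The parents $a^n_i$ and $b^n_i$ equal $k$ with probability proportional to $W(X^{n-1}_k)$, and $\xi^n_i$ is standard Gaussian. Put $A^n(i,k)=\frac12(\ind_{a^n_i=k}+\ind_{b^n_i=k})$ and
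\begin{align}
X^n_i&=(A^nX^{n-1})_i-\rho+\sigma^n_i\xi^n_i,\qquad(\sigma^n_i)^2=V^{n-1}(a^n_i,b^n_i)+\frac{2u}N,\label{eq:X}\\
V^n(i,j)&=\sum_{k,l}A^n(i,k)A^n(j,l)V^{n-1}(k,l)+\frac uN\qquad(i\neq j).\label{eq:V}
\end{align}
The entry $V^n(i,j)$ stands for a quarter of the sum, over infinitely many unlinked loci, of the squared differences between the allelic effects of $i$ and $j$. For $u=0$ this is the haploid model of \cite{BEV}. Mutations have additive effects, as in \cite{LH}. We take \eqref{eq:X}--\eqref{eq:V} as the definition, and set
\[
Z_n=\frac1N\sum_i\delta_{X^n_i},\qquad\bar v_n=\frac1{N^2}\sum_{i,j}V^n(i,j).
\]
Note that $0\le V^n\le v_0+un/N$.

We write $\mathbf P$ and $\mathbf E$ for probability and expectation given $\F_\infty$, that is, given the pedigree and all traits. Under $\mathbf P$, a gene lineage $(S_m)_{m\le n}$ moves from generation $m$ to generation $m-1$ with transition matrix $A^m$. Lineages at the same locus are independent until they meet, and then merge. The matrix
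\[
B^{n,m}=A^nA^{n-1}\cdots A^{m+1},\qquad m\le n,
\]
gives the share $B^{n,m}(i,k)$ of the genome of $i$ that comes from the ancestor $k$.

Let $S,S'$ be independent lineages started from $i,j$ in generation $n$, and let $\tau\ge0$ be the number of steps until they meet. Iterating \eqref{eq:V} gives, for $L\le n$,
\begin{equation}\label{eq:rep}
V^n(i,j)=\mathbf E\Big[\frac uN(\tau\wedge L)+V^{n-L}(S_{n-L},S'_{n-L})\ind_{\tau>L}\Big].
\end{equation}
Next, let $r$ be any probability row vector. The right-hand side of \eqref{eq:V} equals $\frac12(\sigma^n_i)^2$ when $i=j$, so
\begin{equation}\label{eq:Hend}
rV^nr^\top=(rA^n)V^{n-1}(rA^n)^\top+\frac uN-\frac12\sum_i(r_i\sigma^n_i)^2 .
\end{equation}
This is Henderson's decomposition of the relationship matrix \cite{Hen}.

\subsection{Limiting recursion and hypotheses}

Define $M_v^\circ f=M_v(f-\langle F_v,f\rangle)$ for $f\in\mathbb L^\infty$.

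\medskip\noindent\textbf{Assumptions (H)}
\begin{itemize}
\item[(a)] $W$ is positive and $C^1$, and $W$ and $W'$ are integrable.
\item[(b)] There is an open interval $I\subset(0,\infty)$ containing $v_0$, and a family $(F_v)_{v\in I}$ of probability densities, continuous for $\|\cdot\|$, such that $\T_vF_v=F_v$.
\item[(c)] For each $v\in I$, the spectral radius of $M_v^\circ$ on $\mathbb L^\infty$ is less than $1/2$.
\end{itemize}

Assumption (H.a) makes $W$ bounded and vanishing at infinity. Assumption (H.c) is exactly the linear stability of $F_v$, as the proof of Lemma \ref{lem:stab} shows. Neither uniqueness of the profile nor weakness of selection is assumed. The next result, proved in Appendix \ref{app:LC}, shows that (H) always holds under the hypothesis of Theorem \ref{thm:intro}.

\begin{prop}\label{prop:LC}
Let $W=e^{-U}$ with $U\in C^2$ and $U''\ge\kappa>0$. For every $\rho$, Assumptions (H) hold with $I=(0,\infty)$ and profiles $F_v$ of variance at most $2v$.
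\end{prop}

For $w\ge0$ and $\xi$ standard Gaussian, put $G_wf(x,x')=\E[f(\frac{x+x'}2-\rho+\sqrt w\,\xi)]$. Let $J\subset I$ be a compact interval. For $v\in J$ and all $w\ge0$,
\begin{equation}\label{eq:G}
|G_wf-G_vf|\le C|w-v|\,\|f\|_\infty,\qquad|\partial_xG_vf|+|\partial_{x'}G_vf|\le C\|f\|_\infty .
\end{equation}
(The first bound is trivial when $|w-v|>v/2$.) Hence the functions $M_vf$ and $x'\mapsto W(x')G_vf(x,x')$ have derivatives of $L^1$ norm at most $C\|f\|_\infty$, and \eqref{eq:BV} applies to them. In particular, if $\langle\mu,W\rangle$ and $\langle\nu,W\rangle$ are bounded below, then
\begin{equation}\label{eq:TLip}
\|\T_v\mu-\T_v\nu\|\le C\,d(\mu,\nu).
\end{equation}

\subsection{Duality and stability of the stationary profiles}

The equation $\T_vF_v=F_v$ can be written $F_vM_v=F_v$. Therefore
\[
P^R_v(y,dx)=\frac{F_v(dx)\,W(x)}{F_v(y)\langle F_v,W\rangle^2}\int g_v\Big(y+\rho-\frac{x+x'}2\Big)W(x')F_v(dx')
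\]
is a Markov kernel. It is dual to $M_v$:
\begin{equation}\label{eq:dual}
\langle F_v,f\,P^R_v\varphi\rangle=\langle F_v,\varphi\,M_vf\rangle .
\end{equation}

\begin{lem}\label{lem:stab}
Assume (H), and let $J\subset I$ be a compact interval.
\begin{itemize}
\item[(i)] There are $\theta<1/2$ and continuous functions $0<\phi_v\le CW$, with $M_v\phi_v=\phi_v$ and $\langle F_v,\phi_v\rangle=1$, such that
$\|M_v^nf-\langle F_v,f\rangle\phi_v\|_\infty\le C\theta^n\|f\|_\infty$ for $v\in J$.
\item[(ii)] $F_v$, $M_v$, $\phi_v$ and $c(v)=\langle F_v,\phi_v^2\rangle$ are Lipschitz functions of $v\in J$.
\item[(iii)] Let $\ve$ be small enough. Let $w_0,\dots,w_n\in J$ and probability measures $\nu_0,\dots,\nu_n$ satisfy $\|\nu_0-F_{w_0}\|\le\ve$, $|w_{k+1}-w_k|\le\ve$ and $\|\nu_{k+1}-\T_{w_k}\nu_k\|\le\ve$ for $k<n$. Then $\|\nu_k-F_{w_k}\|\le C\ve$ for all $k\le n$, with $C$ independent of $n$.
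\end{itemize}
\end{lem}

\begin{proof}
(i) The map $v\mapsto M_v^\circ$ is norm continuous. By (H.c), each $v$ has a power $k$ with $\|(M_v^\circ)^k\|<2^{-k}$, and this persists near $v$. By compactness, $\|(M_v^\circ)^n\|\le C\theta^n$ on $J$ for some $\theta<1/2$. The operators $M_v$ and $M_v^\circ$ agree on the invariant subspace $\{f:\langle F_v,f\rangle=0\}$. Thus $M_v^n1$ converges to
\begin{equation}\label{eq:phi}
\phi_v=1+\sum_{n\ge0}(M_v^\circ)^n(M_v1-1),
\end{equation}
and the estimate follows by applying $M_v^n$ to $f-\langle F_v,f\rangle\phi_v$. Continuity, positivity and the bound by $CW$ follow from $\phi_v=M_v\phi_v$ and $\phi_v\ge0$.

(ii) The map $\T_v$ is a bounded quadratic map divided by the square of a bounded linear form. Near $F_v$, it therefore has two uniformly bounded derivatives, and it is Lipschitz in $v$ by \eqref{eq:G}. Its differential at $F_v$ is $h\mapsto2hM_v^\circ$. Choose $L$ with $C(2\theta)^L\le1/4$. Then, for some $\delta>0$ and all $v\in J$,
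\begin{equation}\label{eq:contr}
\|\T_v^L\nu-F_v\|\le\tfrac12\|\nu-F_v\|\qquad\text{if }\|\nu-F_v\|\le\delta .
\end{equation}
Taking $\nu=F_w=\T_w^LF_w$ with $w$ close to $v$ gives $\|F_w-F_v\|\le\frac12\|F_w-F_v\|+C|w-v|$. So $F_v$ is Lipschitz, and so are $M_v$ by \eqref{eq:G}, $\phi_v$ by \eqref{eq:phi}, and $c$.

(iii) Let $e_k=\|\nu_k-F_{w_k}\|$. If $e_k$ and $\ve$ are small, then $e_{k+j}\le C(e_k+\ve)$ for $j\le L$, and $\|\nu_{k+L}-\T_{w_k}^L\nu_k\|\le C\ve$. By \eqref{eq:contr} and (ii), $e_{k+L}\le e_k/2+C\ve$. We conclude by induction.
\end{proof}

By \eqref{eq:dual}, the law $\pi_v=\phi_vF_v$ is invariant for $P^R_v$, and $c(v)=\int\pi_v^2/F_v\ge1$. By (ii), Equation \eqref{eq:ODE} has a unique maximal solution with values in $I$. We denote its interval of definition by $[0,t^*)$.

\begin{ex}\label{ex:gauss}
Let $W(x)=e^{-\kappa x^2/2}$, and let $\theta\in(0,1/2)$ solve $(1-\theta)(1-2\theta)=2\kappa v\theta$. Substitution in \eqref{eq:T} shows that $F_v$ is Gaussian, with mean $x_v=-\rho/(1-2\theta)$ and variance $\Sigma=v/(1-\theta)$. A parent has mean $x_v+\rho$, variance $2\theta\Sigma$, and covariance $\theta\Sigma$ with its offspring. So $P^R_v$ is the kernel of the autoregression
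\[
Y_{j+1}=x_v+\rho+\theta(Y_j-x_v)+\sqrt{\Sigma\theta(2-\theta)}\;\xi_{j+1}.
\]
Its invariant law $\pi_v$ has mean $x_v+\rho/(1-\theta)$ and variance $\Sigma\theta(2-\theta)/(1-\theta^2)$. A Gaussian integral gives
\begin{equation}\label{eq:cgauss}
c(v)=c_0(v)\exp\Big(\frac{\rho^2(1+\theta)}{v(2-2\theta-\theta^2)}\Big),\qquad c_0(v)=\frac{1-\theta^2}{\sqrt{\theta(2-\theta)(2-2\theta-\theta^2)}} .
\end{equation}
When $\kappa\to0$, we have $\theta\to1/2$ and $c(v)\to e^{4C_W^2}$, where $C_W^2=\rho^2/(2v)$ is the limiting variance of log-fitness. This is the factor found in \cite{WB}, and its first order expansion is Robertson's $1+4C_W^2$.
\end{ex}

\section{Linear case: genetic contributions in the pedigree}\label{sec:linear}

Assume (H). Fix $T<t^*$ and a compact interval $J\subset I$ whose interior contains $v([0,T])$. We take $N$ large and set
\[
n_*=\lfloor TN\rfloor,\qquad\ell=\lceil\log^2N\rceil,\qquad\Lambda=\ell^5,\qquad\eta=N^{-1/4}.
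\]
For $n\le n_*$, the entries of $V^n$ are bounded by a constant.

\subsection{Regular generations}

Generation $n$ is called \emph{regular} if the following three conditions hold.
\begin{itemize}
\item[(R1)] $\bar v_n\in J$ and $d(Z_n,F_{\bar v_n})\le\eta$.
\item[(R2)] $\sum_iB^{n,m}(i,k)\le\Lambda$ for all $k$ and all $(n-\ell)_+\le m\le n$.
\item[(R3)] If $n\ge\ell$, then $|B^{n,n-\ell}(i,k)-B^{n,n-\ell}(j,k)|\le N^{-4}$ for all $i,j,k$.
\end{itemize}
Let $\zeta$ be the minimum of $n_*$ and the first generation that is not regular. It is a stopping time. The bootstrap consists in proving that generation $\zeta$ is itself regular with high probability.

Define the long-term contribution of individual $k$ of generation $m$ by
\[
r^m_k=\frac1N\sum_iB^{m+\ell,m}(i,k).
\]
Let $R^n_L(i,j)=\mathbf P(\tau\le L\wedge n)$, for lineages started from $i,j$ in generation $n$. The first lemma is deterministic.

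\begin{lem}\label{lem:det}
Let $n\le n_*$, and assume that generations $0,\dots,n$ satisfy (R2) and (R3).
\begin{itemize}
\item[(i)] For $m\le n-\ell$ and all $i,k$, $|B^{n,m}(i,k)-r^m_k|\le N^{-4}$. For all $m\le n$ and all $k$, $\sum_iB^{n,m}(i,k)\le2\Lambda$.
\item[(ii)] For all $i$ and $L$, $\frac1N\sum_jR^n_L(i,j)\le2(L+1)\Lambda/N$.
\item[(iii)] For all $i$, $\frac1N\sum_j|V^n(i,j)-\bar v_n|\le C\ell\Lambda/N$. If $n\ge1$, $|\bar v_n-\bar v_{n-1}|\le C\ell\Lambda^2/N$.
\end{itemize}
\end{lem}

\begin{proof}
If $m\le n-\ell$, each entry of the $k$-th column of $B^{n,m}=B^{n,m+\ell}B^{m+\ell,m}$ is an average of the entries of the $k$-th column of $B^{m+\ell,m}$. Thus (i) follows from (R3) and (R2). For (ii), bound $R^n_L(i,j)$ by $\sum_{h\le L\wedge n}\sum_kB^{n,n-h}(i,k)B^{n,n-h}(j,k)$ and sum over $j$.

For (iii), apply \eqref{eq:rep} with $L=\ell\wedge n$. It gives a number $w_n$, independent of $i$ and $j$, such that
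\[
|V^n(i,j)-w_n|\le C\big(\ell/N+R^n_\ell(i,j)\big).
\]
Indeed, if $n<\ell$ we take $w_n=v_0$. If $n\ge\ell$, removing the indicator in \eqref{eq:rep} costs at most $CR^n_\ell(i,j)$, and by (R3) the quantity $\mathbf E[V^{n-\ell}(S_{n-\ell},S'_{n-\ell})]$ varies by at most $CN^{-3}$ with $(i,j)$. Averaging and using (ii) proves the first bound.

Finally, \eqref{eq:Hend} with $r$ uniform gives $\bar v_n=r'V^{n-1}r'^\top+O(1/N)$, where $r'=rA^n$ is a probability vector with entries at most $\Lambda/N$. The first bound, for generation $n-1$, then gives the second.
\end{proof}

\subsection{Many-to-one formulas over one generation}

For $p\in\R^N$, write $[p,f]_n=\sum_ip_if(X^n_i)$ and $|p|=\sum_i|p_i|$, and let $p^2$ be the vector of squares. Put $\E_n=\E[\,\cdot\mid\F_n]$ and
\[
\Gamma_f(i,j)=\frac{W(X^n_i)W(X^n_j)}{\langle Z_n,W\rangle^2}\,G_{V^n(i,j)+2u/N}f(X^n_i,X^n_j).
\]
This kernel is symmetric. An offspring with parents $a,b$ and trait $X$ satisfies, for every function $\Psi$,
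\begin{equation}\label{eq:off}
\E_n[\Psi(a,b)f(X)]=\frac1{N^2}\sum_{i,j}\Psi(i,j)\Gamma_f(i,j).
\end{equation}

\begin{lem}\label{lem:MTO}
Let $m\le n\le m+2\ell$ and $v=\bar v_m$. Let $f\in\mathbb L^\infty$ and $p\in[0,1]^N$ be $\F_n$-measurable, and put $p'=A^{n+1}p$. On $\{n<\zeta\}$, we have $|\Gamma_f|\le C\|f\|_\infty$ and
\begin{align}
\max_i\Big|\frac1N\sum_j\Gamma_f(i,j)-M_vf(X^n_i)\Big|&\le C\eta\|f\|_\infty,\label{eq:row}\\
\big|\E_n[p',f]_{n+1}-[p,M_vf]_n\big|&\le C\eta|p|\,\|f\|_\infty,\label{eq:m1}\\
\big|\E_n[p'^2,f]_{n+1}-\tfrac12[p^2,M_vf]_n\big|&\le C\big(\eta|p|+|p|^2/N\big)\|f\|_\infty .\label{eq:m2}
\end{align}
\end{lem}

\begin{proof}
Lemma \ref{lem:det}(iii) gives $|\bar v_n-v|\le\eta$. By (R1) and Lemma \ref{lem:stab}(ii), $d(Z_n,F_v)\le C\eta$. In particular $\langle Z_n,W\rangle=\langle F_v,W\rangle+O(\eta)$ is bounded below, which bounds $\Gamma_f$.

To prove \eqref{eq:row}, first replace $G_{V^n(i,j)+2u/N}$ by $G_v$, using \eqref{eq:G} and Lemma \ref{lem:det}(iii). Then replace $Z_n$ by $F_v$, using \eqref{eq:BV}. Both errors are $O(\eta\|f\|_\infty)$, uniformly in $i$.

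The other two bounds follow from \eqref{eq:off} and the symmetry of $\Gamma_f$, with $\Psi=\frac12(p_a+p_b)$ and with $\Psi=\frac14(p_a^2+p_b^2)+\frac12p_ap_b$.
\end{proof}

We also record that, on $\{n<\zeta\}$, the law of $(a,b)$ given $\F_n$ is at most $C$ times the uniform law on $[N]^2$. This is the bound on $\Gamma_1$.

\subsection{Size and mixing of the contributions}

\begin{prop}\label{prop:mix}
With high probability, generation $\zeta$ satisfies (R2) and (R3).
\end{prop}

\begin{proof}
Fix an individual $k$ of a generation $m<n_*$. On $\{m<\zeta\}$, put $v=\bar v_m$, $M=M_v$ and $\phi=\phi_v$. Let $p^n=B^{n,m}(\cdot,k)\in[0,1]^N$, so that $p^{n+1}=A^{n+1}p^n$. There are $O(N^2)$ choices of $(m,k)$. It is therefore enough to show that each of them causes a failure with probability $o(N^{-2})$.

\medskip\noindent\textbf{Step 1: size.} Let $m\le n<m+\ell$, and let $f=M^j1$ with $j\le\ell$. Then $0\le f\le C$ by Lemma \ref{lem:stab}(i). On $\{n<\zeta\}$ we have $|p^n|\le\Lambda$. Given $\F_n$, the variable $[p^{n+1},f]_{n+1}$ is a sum of independent terms in $[0,C]$, with mean at most $C\Lambda$. By Bernstein's inequality and \eqref{eq:m1}, outside an event of probability $2e^{-\ell^2/C}$,
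\[
[p^{n+1},f]_{n+1}\le[p^n,Mf]_n+\ell\sqrt\Lambda+C\eta\Lambda .
\]
Suppose that this holds for all such $n<\zeta$ and all $j\le\ell$. Iterating, we get for $m\le n\le(m+\ell)\wedge\zeta$
\[
|p^n|=[p^n,1]_n\le\|M^{n-m}1\|_\infty+\ell(\ell\sqrt\Lambda+C\eta\Lambda)\le\Lambda .
\]
This proves (R2).

\medskip\noindent\textbf{Step 2: an identity.} Let $\psi=\phi+\ve$, where $\ve\in(0,1)$ will be chosen below, and set
\[
\mathcal V_n=\sum_{i,j}\psi(X^n_i)\psi(X^n_j)(p^n_i-p^n_j)^2 .
\]
Work on $\{n<\zeta\}$ with $m\le n<m+\ell$, and write $p=p^n$. For two couples $(a,b)$ and $(a',b')$,
\[
\Big(\frac{p_a+p_b}2-\frac{p_{a'}+p_{b'}}2\Big)^2=\frac14\sum_{i=a,b}\ \sum_{j=a',b'}(p_i-p_j)^2-\frac{(p_a-p_b)^2+(p_{a'}-p_{b'})^2}4 .
\]
Put $\gamma_i=\frac1N\sum_j\Gamma_\psi(i,j)$ and $\bar\gamma=\frac1N\sum_i\gamma_i$. Apply \eqref{eq:off}, with $f=\psi$, to two independent offspring. There are at most $N^2$ ordered pairs of distinct offspring, so
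\begin{equation}\label{eq:Vn}
\E_n\mathcal V_{n+1}\le\sum_{i,j}\Big(\gamma_i\gamma_j-\frac{\bar\gamma}2\Gamma_\psi(i,j)\Big)(p_i-p_j)^2 .
\end{equation}
Let $w=M1=W/\langle F_v,W\rangle$. By \eqref{eq:row}, $\gamma_i=(\phi+\ve w)(X^n_i)+O(\eta)$. Also $\bar\gamma\ge\langle Z_n,\phi\rangle-C\eta\ge1/2$. With $x=X^n_i$ and $x'=X^n_j$, the coefficient in \eqref{eq:Vn} is thus at most
\[
\psi(x)\psi(x')+D(x,x')-\tfrac14\Gamma_\phi(i,j)+C\eta,
\]
where
\[
D(x,x')=\ve\big[\phi(x)(w(x')-1)+\phi(x')(w(x)-1)\big]+\ve^2\big[w(x)w(x')-1\big].
\]

\noindent\textbf{Step 3: contraction.} We choose $\ve$ in the spirit of the proof of Harris' theorem in \cite{HM}. All the following constants are uniform in $v\in J$. Let $\bar w\ge1$ be an upper bound for $w$. The set $\{w\ge1\}$ lies in a fixed compact set, on which $\phi\ge c_1>0$. Choose a compact set $\mathcal K$ outside which $w\le1/(2\bar w)$ and $\phi\le c_1/(2\bar w)$.

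Suppose that $x\notin\mathcal K$. The second bracket in $D$ is at most $-1/2$. The first one is nonpositive: this is clear if $w(x')\le1$, and otherwise it is at most $\phi(x)\bar w-c_1/2\le0$. By symmetry, $D\le-\ve^2/2$ outside $\mathcal K^2$.

On $\mathcal K^2$, we have $D\le C\ve$. We also have $\Gamma_\phi(i,j)\ge c_2>0$ there, because $W$ and $\phi$ are continuous and positive and the variances $V^n(i,j)$ are bounded. Neither $C$ nor $c_2$ depends on $\ve$. Fix $\ve$ such that $C\ve-c_2/4\le-\ve^2/2$.

For large $N$, every coefficient in \eqref{eq:Vn} is then at most $\psi(x)\psi(x')-\ve^2/4$. Since $\psi$ is bounded, $\E_n\mathcal V_{n+1}\le(1-c_3)\mathcal V_n$ for some $c_3>0$. Hence
\[
\E\big[\mathcal V_{m+\ell}\ind_{m+\ell\le\zeta}\big]\le CN(1-c_3)^\ell .
\]
As $\mathcal V_n\ge\ve^2\max_{i,j}(p^n_i-p^n_j)^2$ and $\ell\ge\log^2N$, Markov's inequality gives (R3).
\end{proof}

\subsection{Second moment of the contributions}

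\begin{prop}\label{prop:LLN}
Let $\omega_m=1$ for all $m$, or $\omega_m=\bar v_m$ for all $m$. Then, in probability,
\[
\max_{n<\zeta-\ell}\Big|\sum_{m=0}^n\omega_m\Big(\sum_k(r^m_k)^2-\frac{2c(\bar v_m)}N\Big)\Big|\longrightarrow0 .
\]
\end{prop}

\begin{proof}
For $m<\zeta$, put $v=\bar v_m$, $M=M_v$, $\phi=\phi_v$ and $\chi=\sum_{j\ge1}2^{-j}M^j(\phi^2)$. The function $\chi$ is bounded, $\chi=\frac12M(\chi+\phi^2)$, and $\langle F_v,\chi\rangle=c(v)$. For $m\le n\le m+\ell$, let $p^{k,n}=B^{n,m}(\cdot,k)$ and
\[
\Phi_{m,n}=\frac1N\sum_k\Big([p^{k,n},\phi]_n^2+[(p^{k,n})^2,\chi]_n\Big).
\]

We first compute the two ends. By (R1) and \eqref{eq:BV},
\[
\Phi_{m,m}=\langle Z_m,\phi^2+\chi\rangle=2c(v)+O(\eta).
\]
If $m+\ell<\zeta$, then (R2) and (R3) show that all entries of $p^{k,m+\ell}$ are within $N^{-4}$ of $r^m_k\le\Lambda/N$. Moreover $\langle Z_{m+\ell},\phi\rangle=1+O(\eta)$. Hence
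\[
\Phi_{m,m+\ell}=N\sum_k(r^m_k)^2+O(\eta\Lambda^2).
\]

Now let $n<\zeta$ with $m\le n<m+\ell$, and write $p=p^{k,n}$ and $p'=p^{k,n+1}$. Given $\F_n$, the variable $[p',\phi]_{n+1}$ is a sum of $N$ independent and identically distributed terms. Therefore
\[
\E_n\big([p',\phi]_{n+1}^2\big)=\Big(1-\frac1N\Big)\big(\E_n[p',\phi]_{n+1}\big)^2+\E_n[p'^2,\phi^2]_{n+1}.
\]
Using \eqref{eq:m1}, \eqref{eq:m2}, the bound $|p|\le\Lambda$ and the equations satisfied by $\phi$ and $\chi$, we obtain
\[
\E_n\Phi_{m,n+1}=\Phi_{m,n}+O(\eta\Lambda^2).
\]
Also, $|p'|$ is a sum of independent variables in $[0,1]$ with mean at most $C\Lambda$, so $\E_n|p'|^4\le C\Lambda^4$. By Jensen's inequality, $\E_n\Phi_{m,n+1}^2\le C\Lambda^4$.

For each fixed $j<\ell$, the variables
\[
\omega_m\ind_{m+j<\zeta}\big(\Phi_{m,m+j+1}-\E_{m+j}\Phi_{m,m+j+1}\big),\qquad m\ge0,
\]
are martingale differences, and at most $n_*$ of them are nonzero. By Doob's inequality, the maximum of their partial sums has $L^2$ norm $O(\Lambda^2\sqrt N)$. Summing over $j$ and dividing by $N$, we find that the maximum in the statement has expectation $O(\ell\Lambda^2(N^{-1/2}+\eta))$, which tends to $0$.
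\end{proof}

\section{Return to the initial population process}\label{sec:return}

\subsection{Segregation variance and trait distribution}

\begin{thm}\label{thm:var}
Assume (H) and let $T<t^*$. With high probability, all generations $n\le TN$ are regular. Moreover, in probability,
\[
\max_{n\le TN}\Big(\max_i\frac1N\sum_j|V^n(i,j)-v(n/N)|+d\big(Z_n,F_{v(n/N)}\big)\Big)\longrightarrow0 .
\]
\end{thm}

\begin{proof}
By Proposition \ref{prop:mix}, we may work on the event that Lemma \ref{lem:det} applies to all $n\le\zeta$.

\medskip\noindent\textbf{Step 1: the variance.} For $m\le n\le\zeta$, put $r^{n,m}_k=\frac1N\sum_iB^{n,m}(i,k)\le2\Lambda/N$. Then $r^{n,m-1}=r^{n,m}A^m$, and iterating \eqref{eq:Hend} gives
\[
\bar v_n=v_0+O\Big(\frac\Lambda N\Big)+\frac{un}N-\frac12\sum_{m=1}^n\sum_k(r^{n,m}_k)^2(\sigma^m_k)^2 .
\]
Replacing $(\sigma^m_k)^2$ by $\bar v_{m-1}$ changes the last sum by at most
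\[
\frac{4\Lambda^2}{N^2}\sum_{m=1}^\zeta\sum_k\big|(\sigma^m_k)^2-\bar v_{m-1}\big| .
\]
This has expectation $O(\ell\Lambda^3/N)$, by Lemma \ref{lem:det}(iii) and the remark following Lemma \ref{lem:MTO}. Replacing $\bar v_{m-1}$ by $\bar v_m$ costs a further $O(\ell\Lambda^3/N)$. For $m\le n-\ell$, the vectors $r^{n,m}$ and $r^m$ differ by at most $N^{-4}$ in each entry, and the last $\ell+1$ values of $m$ contribute $O(\ell\Lambda/N)$. Proposition \ref{prop:LLN} therefore gives
\[
\max_{n\le\zeta}\Big|\bar v_n-v_0-\frac1N\sum_{m<n}\big(u-\bar v_mc(\bar v_m)\big)\Big|\longrightarrow0
\]
in probability. Since $c$ is Lipschitz on $J$, Gronwall's lemma yields $\max_{n\le\zeta}|\bar v_n-v(n/N)|\to0$. In particular, $\bar v_\zeta\in J$ with high probability.

\medskip\noindent\textbf{Step 2: the traits.} Let $\nu_0=F_{v_0}$, and let $\nu_n$ be the law of $X^n_1$ given $\F_{n-1}$. The Dvoretzky--Kiefer--Wolfowitz inequality \cite{Mas} gives $\mathbb P(d(Z_n,\nu_n)>x)\le2e^{-2Nx^2}$. So, with high probability, $d(Z_n,\nu_n)\le N^{-1/3}$ for all $n\le n_*$.

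For $n<\zeta$, \eqref{eq:G} and Lemma \ref{lem:det}(iii) give $\|\nu_{n+1}-\T_{\bar v_n}Z_n\|\le C\ell\Lambda/N$. By \eqref{eq:TLip}, it follows that $\|\nu_{n+1}-\T_{\bar v_n}\nu_n\|\le CN^{-1/3}$. We apply Lemma \ref{lem:stab}(iii) with $w_n=\bar v_n$ and $\ve=CN^{-1/3}$, and obtain $d(Z_\zeta,F_{\bar v_\zeta})\le CN^{-1/3}\le\eta$.

Thus generation $\zeta$ is regular with high probability, which forces $\zeta=n_*$. The stated convergence follows from Step 1, (R1), Lemma \ref{lem:det}(iii) and Lemma \ref{lem:stab}(ii).
\end{proof}

\subsection{Time reversal of the lineages and coalescence}

Fix $0<t<t^*$ and $n_0=\lfloor tN\rfloor$. Draw $q$ individuals of generation $n_0$, independently and uniformly, and follow their lineages at one locus. Let $S$ be the first lineage. For $s\in[0,t]$, let $\Pi^N_s$ be the partition of $[q]$ that records which lineages have merged by generation $n_0-\lfloor sN\rfloor$.

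\begin{thm}\label{thm:lin}
Assume (H). The following convergences of laws under $\mathbf P$ hold weakly, in probability.
\begin{itemize}
\item[(i)] Let $0<s\le t$, $n=\lfloor sN\rfloor$ and $h\ge0$. The traits $(X^{n-j}_{S_{n-j}})_{0\le j\le h}$ converge to a Markov chain with kernel $P^R_{v(s)}$. Its initial law is $F_{v(t)}$ if $s=t$, and $\pi_{v(s)}$ if $s<t$.
\item[(ii)] In the Skorokhod topology, $(\Pi^N_s)_{s\in[0,t]}$ converges to the coalescent started from singletons in which each pair of classes merges at rate $c(v(t-s))$.
\end{itemize}
\end{thm}

\begin{proof}
Take $T\in(t,t^*)$. By Theorem \ref{thm:var}, we may assume that $\zeta=n_*$.

\medskip\noindent\textbf{Step 1: traits.} Let $f_0,\dots,f_h$ be $C^1$ functions with values in $[0,1]$ and integrable derivatives, and put $f_j=1$ for $j<0$. Define
\[
p^{n-h}_i=f_h(X^{n-h}_i),\qquad p^{m+1}_i=f_{n-m-1}(X^{m+1}_i)\,(A^{m+1}p^m)_i .
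\]
Put $L=0$ if $s=t$, and $L=\ell$ if $s<t$. By Lemma \ref{lem:det}(i),
\[
\mathbf E\prod_{j=0}^hf_j(X^{n-j}_{S_{n-j}})=\frac1N[p^{n+L},1]_{n+L}+O(N^{-3}).
\]
Let $v=\bar v_{n-h}$ and $M=M_v$. Given $\F_m$, the variable $\frac1N[p^{m+1},f]_{m+1}$ has variance at most $\|f\|_\infty^2/N$. By \eqref{eq:m1}, its mean is $\frac1N[p^m,M(f_{n-m-1}f)]_m+O(\eta\|f\|_\infty)$. We iterate this $h+L$ times, with uniformly bounded test functions, and then use (R1) and \eqref{eq:BV}. Up to an error that tends to $0$ in probability, the expectation above equals
\[
\big\langle F_v,\,f_hM\big(f_{h-1}\cdots M(f_0\,M^L1)\big)\big\rangle
=\big\langle F_v,\,(M^L1)\,f_0\,P^R_v\big(f_1\cdots P^R_vf_h\big)\big\rangle,
\]
by the duality \eqref{eq:dual}. Since $v\to v(s)$ and $\|M^\ell1-\phi_v\|_\infty\to0$, this proves (i).

\medskip\noindent\textbf{Step 2: reduction to independent windows.} Take $q$ independent lineages. The coalescing system is obtained by letting each class follow the lineage of its least element. By Lemma \ref{lem:det}(i), each lineage is at a given individual with probability at most $2\Lambda/N$.

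Starting from $n_0$, cut the generations into alternating gaps of length $\ell$ and windows of length $L=\lceil\sqrt N\rceil$. An incomplete last piece counts as a gap. The gaps contain $O(\ell\sqrt N)$ generations. So, with $\mathbf P$-probability tending to $1$, no two lineages meet in a gap.

Two distinct pairs both meet in a given window with probability at most $(2L\Lambda/N)^2$. This is clear for disjoint pairs, and it follows for overlapping pairs by conditioning on the common lineage. There are $O(\sqrt N)$ windows, so we may neglect this event too.

Finally, Lemma \ref{lem:det}(i) shows that, whatever its earlier path, a lineage enters a window at generation $m$ with a law within $N^{-3}$ of $r^m$. Up to an error $O(N^{-2})$ in total variation, the pieces of path in different windows are therefore independent.

\medskip\noindent\textbf{Step 3: the rate.} Let $\beta_{\mathcal W}\le2L\Lambda/N$ be the probability that a given pair meets in the window $\mathcal W$. We decompose according to the oldest generation of $\mathcal W$ in which the two lineages are together:
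\[
\beta_{\mathcal W}=\sum_{m\in\mathcal W}\sum_k(r^{n_0,m}_k)^2\,e_m(k).
\]
Here $e_m(k)$ is the probability that two independent lineages started from $k$ in generation $m$ do not meet again in $\mathcal W$. With probability $1/2$, both go to $a^m_k$ or both go to $b^m_k$. Otherwise, one goes to each. So, for $m>\min\mathcal W$,
\[
0\le\tfrac12-e_m(k)\le R^{m-1}_L(a^m_k,b^m_k).
\]
By Lemma \ref{lem:det}(ii) and the remark following Lemma \ref{lem:MTO},
\[
\E\Big[\frac{4\Lambda^2}{N^2}\sum_{m=1}^\zeta\sum_kR^{m-1}_L(a^m_k,b^m_k)\Big]\le\frac{CL\Lambda^3}N\longrightarrow0 .
\]
The terms with $m=\min\mathcal W$ contribute $O(\Lambda/\sqrt N)$ in total. We may thus replace $e_m(k)$ by $1/2$ and $r^{n_0,m}$ by $r^m$. We may also add the generations of the gaps, at a cost $O(\ell\Lambda/\sqrt N)$. Proposition \ref{prop:LLN} and Theorem \ref{thm:var} then give, in probability and uniformly in $0\le s_1\le s_2\le t$,
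\[
\sum_{\mathcal W\subset[s_1N,s_2N]}\beta_{\mathcal W}\longrightarrow\int_{s_1}^{s_2}c(v(s))\,ds .
\]

Mark each window with the pair that meets in it, if there is one. By Step 2 and the law of small numbers, the marks converge to independent Poisson processes, one for each pair, with intensity $c(v(t-s))\,ds$ in backward time. The partition is obtained by reading the marks in order: a mark $\{i,j\}$ merges two classes if $i$ and $j$ are their least elements, and is ignored otherwise. This construction is almost surely continuous at the Poisson limit, and it produces the coalescent in (ii).
\end{proof}

\subsection{Critical speed and collapse}

\begin{thm}\label{thm:tip}
Let $W$ be as in Proposition \ref{prop:LC}, and let $\rho>0$. Then
\begin{equation}\label{eq:clow}
c(v)\ge\max\Big\{\frac{2\rho^2}v,\ \exp\Big(\frac{\rho^2}{2v}\Big)\Big\}\qquad\text{for all }v>0 .
\end{equation}
In particular, $u_c=\min_{v>0}v\,c(v)$ exists and $u_c\ge2\rho^2$. If $u\ge u_c$, let $v_-$ be the smallest solution of $v\,c(v)=u$.
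\begin{itemize}
\item[(i)] If $u\ge u_c$ and $v_0\ge v_-$, then $t^*=\infty$, and $v(t)$ converges to a solution of $v\,c(v)=u$.
\item[(ii)] In all other cases,
\[
t^*=\int_0^{v_0}\frac{dv}{v\,c(v)-u}<\infty .
\]
For every $\ve>0$ and every $t<t^*$ close enough to $t^*$, the variance $\bar v_{\lfloor tN\rfloor}$ and the mean fitness $\langle Z_{\lfloor tN\rfloor},W\rangle$ are both smaller than $\ve$ with high probability.
\end{itemize}
\end{thm}

\begin{proof}
Let $X,X'$ be independent with density proportional to $WF_v$, and let $\xi$ be an independent standard Gaussian variable. Then $Y=\frac{X+X'}2-\rho+\sqrt v\,\xi$ has law $F_v$. Under the probability measure with density $\phi_v(Y)$, the variables $X$, $X'$ and $Y$ all have law $\pi_v$, because $M_v\phi_v=\phi_v$. Comparing their means gives
\[
\E[\phi_v(Y)\,\xi]=\rho/\sqrt v .
\]
By the Cauchy--Schwarz inequality, $\rho^2/v\le c(v)\,\E[\xi_+^2]=c(v)/2$. By Jensen's inequality and the entropy inequality,
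\[
\log c(v)\ge\E[\phi_v(Y)\log\phi_v(Y)]\ge\sup_\lambda\Big(\frac{\lambda\rho}{\sqrt v}-\frac{\lambda^2}2\Big)=\frac{\rho^2}{2v}.
\]
This proves \eqref{eq:clow}, and shows that $v\,c(v)\to\infty$ at both ends of $(0,\infty)$.

In case (i), the solution of \eqref{eq:ODE} is monotone and stays in a compact subset of $[v_-,\infty)$, so it converges to an equilibrium. In case (ii), $v\,c(v)-u$ is bounded below by a positive constant on $(0,v_0]$, so $v(t)$ reaches $0$ at the stated time. Finally, $\E X=\E Y+\rho$ means that $\rho\,\langle F_v,W\rangle$ is the covariance of $x$ and $W(x)$ under $F_v$. Hence
\[
\langle F_v,W\rangle\le\sqrt{2v}\,\|W\|_\infty/\rho,
\]
and Theorem \ref{thm:var} concludes the proof.
\end{proof}

\begin{rem}
For Gaussian fitness and $u>0$, \eqref{eq:cgauss} shows that $u\ge u_c$ if and only if $\rho\le\rho_c$, where
\[
\rho_c^2=\max_{v>0}\ \frac{v(2-2\theta-\theta^2)}{1+\theta}\,\log\frac u{v\,c_0(v)} .
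\]
As $\kappa\to0$, this tends to $u/(2e)$. In terms of the mutational variance $V_m=2u/N$, the limiting critical speed is $\sqrt{NV_m/(4e)}$. The transition is discontinuous, since the equilibrium variance stays bounded away from $0$ as $\rho\uparrow\rho_c$. When $u=0$, the quantity $\rho Nt^*$ is the advance of the optimum that standing variation can follow before the collapse, in the spirit of Robertson's limits to selection \cite{Rob60}.
\end{rem}

\begin{rem}
The theorems do not describe the population after $t^*$. However, if $\rho>\sqrt u$ it falls behind for good, for every $N$ and every $W$. We use the Cauchy--Schwarz argument of \cite{GVW}. Iterating \eqref{eq:X} and \eqref{eq:Hend} gives
\[
X^n_i\le\max_kX^0_k-n\rho+\sum_{m=1}^n\sum_kB^{n,m}(i,k)\sigma^m_k\xi^m_k,\qquad\sum_{m=1}^n\sum_k\big(B^{n,m}(i,k)\sigma^m_k\big)^2\le2v_0+\frac{2un}N .
\]
Since $\sum_{m\le n}\sum_k(\xi^m_k)_+^2\sim Nn/2$ as $n\to\infty$, we get $\limsup_n\max_iX^n_i/n\le\sqrt u-\rho$ almost surely.
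\end{rem}

\appendix

\section{Stationary profiles for log-concave fitness functions}\label{app:LC}

We prove Proposition \ref{prop:LC}. The invariant class and the coupling bound below are due to Calvez, Poyato and Santambrogio \cite{CPS}, and the use of Langevin dynamics follows \cite{KMP}. We give the details because we need a moving optimum, continuity in $v$, and a spectral statement.

Call a density $e^{-H}$ \emph{$\alpha$-log-concave} if $H(x)-\alpha x^2/2$ is convex. The mean square distance of such a law to its mode is at most $1/\alpha$. The convolution of an $\alpha_1$-log-concave density and an $\alpha_2$-log-concave density is $(\alpha_1^{-1}+\alpha_2^{-1})^{-1}$-log-concave \cite{SW}.

Assumption (H.a) holds because $W$ is unimodal with Gaussian tails. After a translation, its mode is $0$. Fix $v>0$, let $\alpha$ be the unique positive solution of
\[
\frac1\alpha=v+\frac1{2(\alpha+\kappa)},\qquad\text{and put}\qquad\theta=\frac1{1+2v(\alpha+\kappa)}=\frac\alpha{2(\alpha+\kappa)}<\frac12 .
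\]
Note that $v\le1/\alpha\le2v$.

\medskip\noindent\textbf{Step 1: an invariant class.} Let $\mathcal C_R$ be the set of densities $F=e^{-H}$ with mode in $[-R,R]$, such that $H'$ is Lipschitz and $\alpha\le H''\le1/v$ almost everywhere. The map $\T_v$ preserves the lower bound on $H''$, by the choice of $\alpha$. The upper bound holds for every convolution with $g_v$.

Let $x_F$ and $x_*$ be the modes of $F$ and $WF$. The point $x_*$ lies between $0$ and $x_F$, and $\kappa|x_*|\le|x_F-x_*|/v$. Hence $|x_*|\le|x_F|/(1+\kappa v)$. Comparing modes with means shows that the mode of $\T_vF$ is within $\rho+2\alpha^{-1/2}$ of $x_*$. So $\mathcal C_R$ is invariant for
\[
R\ge R_v=\Big(1+\frac1{\kappa v}\Big)\big(\rho+2\alpha^{-1/2}\big).
\]

\noindent\textbf{Step 2: a coupling.} For $F\in\mathcal C_R$, let $Q_F(y)$ be the law of the two parental traits given the offspring trait $y$. Its density is proportional to $(WF)(x_1)(WF)(x_2)\,g_v(y+\rho-\frac{x_1+x_2}2)$. Let $P_F(y,\cdot)$ be either of its marginals.

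Run the overdamped Langevin diffusions with invariant laws $Q_F(y)$ and $Q_F(\tilde y)$ from the same point, with the same Brownian motion. Their difference $\Delta$ satisfies
\[
\dot\Delta_i=-h_i(t)\Delta_i-\frac{\Delta_1+\Delta_2}{4v}+\frac{y-\tilde y}{2v},\qquad h_i(t)\ge\alpha+\kappa .
\]
Write $|\Delta|=|\Delta_1|+|\Delta_2|=\max_{e\in\{\pm1\}^2}e\cdot\Delta$. At almost every time, the derivative of $|\Delta|$ is $e\cdot\dot\Delta$ for a maximising $e$. This is nonpositive if $e_1\ne e_2$. If $e_1=e_2$, it is at most $-(\alpha+\kappa+\frac1{2v})|\Delta|+|y-\tilde y|/v$. Thus $|\Delta|$ never exceeds $2\theta|y-\tilde y|$. Letting time tend to infinity, we obtain a coupling of $Q_F(y)$ and $Q_F(\tilde y)$ such that
\begin{equation}\label{eq:coupl}
|x_1-\tilde x_1|+|x_2-\tilde x_2|\le2\theta|y-\tilde y|\qquad\text{almost surely.}
\end{equation}
In particular, $\mathrm{Lip}(P_F\varphi)\le\theta\,\mathrm{Lip}(\varphi)$.

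\medskip\noindent\textbf{Step 3: existence and continuity.} Let $R\ge R_v$. The densities of $\mathcal C_R$ lie between two fixed multiples of Gaussian densities. So the mean of $|x_1|+|x_2|$ under $Q_F(0)$ is bounded by a constant $C_R$. By \eqref{eq:coupl}, its mean under $Q_F(y)$ is at most $|y|+C_R$. Put $\|\varphi\|_D=\operatorname{ess\,sup}_y|\varphi'(y)|/(D+|y|)$. Using \eqref{eq:coupl} again, we get
\[
\|2P_F\varphi\|_D\le2\theta(1+C_R/D)\,\|\varphi\|_D .
\]
Choose $D$ so that this factor is less than $1$.

For $F=e^{-H}$ and $\tilde F=e^{-\tilde H}$ in $\mathcal C_R$, the densities $F^{(\lambda)}$ proportional to $e^{-(1-\lambda)H-\lambda\tilde H}$, $\lambda\in[0,1]$, belong to $\mathcal C_R$. Differentiating in $\lambda$ gives
\[
\log\T_v\tilde F-\log\T_vF=\int_0^12P_{F^{(\lambda)}}(H-\tilde H)\,d\lambda+\text{constant}.
\]
So $\T_v$ is a strict contraction of $\mathcal C_R$ for the complete metric $\|H-\tilde H\|_D$. It has a unique fixed point $F_v$, which does not depend on $R\ge R_v$. Its variance is at most $1/\alpha\le2v$.

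Since $\alpha$ and $R_v$ are continuous in $v$, the family $(F_w)$ is relatively compact for $\|\cdot\|$ as $w\to v$. Any limit point is a fixed point of $\T_v$ in $\mathcal C_{R_v}$, and hence equals $F_v$. This proves (H.b).

\medskip\noindent\textbf{Step 4: the spectrum.} By \eqref{eq:G}, $M_v$ maps the unit ball of $\mathbb L^\infty$ to an equicontinuous family bounded by $CW$. So $M_v$ and $M_v^\circ$ are compact, and it suffices to bound the eigenvalues of $M_v^\circ$.

Let $M_v^\circ f=\lambda f$ with $\lambda\ne0$ and $f\neq0$. Then $f$ is continuous, $\langle F_v,f\rangle=0$ and $M_vf=\lambda f$. Choose a bounded Lipschitz function $\varphi$ with $\langle F_v,\varphi f\rangle\ne0$. Since $P^R_v=P_{F_v}$, the duality \eqref{eq:dual} and Step 2 give
\[
|\lambda|^n|\langle F_v,\varphi f\rangle|=\big|\big\langle F_v,f\big((P^R_v)^n\varphi-(P^R_v)^n\varphi(0)\big)\big\rangle\big|\le\theta^n\,\mathrm{Lip}(\varphi)\,\|f\|_\infty\int|x|\,F_v(dx).
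\]
Hence $|\lambda|\le\theta<1/2$, which is (H.c).\hfill$\square$

\end{document}
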